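# Multi-Antenna Broadcast with Stale Channel Knowledge at Finite SNR via Successive Wyner-Ziv Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the Rayleigh fading broadcast channel with $M$ transmit antennas and $K$ single-antenna users, where the transmitter learns each fading state only after it has become independent of the current one. Such stale knowledge is known to increase the degrees of freedom, but its value at finite signal-to-noise ratio (SNR) with many users has remained open. We treat each transmission as a multicell uplink in which the overhearing users act as base-stations, and decode it by successive Wyner-Ziv steps. For $M\ge K$, the scheme achieves the whole capacity region to within $\log_2 e<1.45$ bits per user, for every $K$ and every SNR. It also achieves the entire known outer bound when its power is increased by a factor $O(\log K)$. Hence, at any fixed SNR, the sum capacity is linear in $K$ up to logarithmic factors. For fixed $M$ and SNR, we show that the sum capacity is $M\log_2\log_2K+O(1)$, which is within a constant of the sum capacity under perfect channel knowledge.

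## I. Introduction

A multi-antenna transmitter that knows the current channel can serve many users at once. In practice this knowledge arrives over a feedback link, and it may be useless for prediction by the time it arrives. Maddah-Ali and Tse [2] discovered that it is still valuable. The transmitter can reconstruct what each user has overheard, and can then send combinations of the overheard signals that help several users at once. With $M\ge K$ antennas this gives $K/\eta_K$ degrees of freedom, where
$$\eta_K=1+\tfrac12+\cdots+\tfrac1K .$$

That result fixes $K$ and lets the SNR grow. The scheme has $K$ phases, and each phase relies on noisy side information from the one before. At finite SNR, the resulting losses may therefore cancel the gain. This paper asks whether the capacity can be approximated uniformly in $K$, and how much of the gain survives when the SNR is fixed and $K$ is large.

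Our approach comes from uplink multicell processing. Zhou and Yu [1] decode the base-stations' descriptions one at a time by Wyner-Ziv coding, using what has already been decoded as side information. They observe that under coarse quantization, a bit of backhaul yields almost a full bit of rate. We use such an uplink as the building block of a broadcast scheme. The overhearing users are the base-stations, the intended user is the central processor, and later transmissions are the backhaul. The nearly lossless exchange of backhaul for rate allows many such uplinks to be cascaded.

### A. Related Work

The multiphase structure, the degrees-of-freedom region for $M\ge K$, and the converse method are due to [2]. Similar use of overheard packets attains the symmetric capacity of the symmetric broadcast erasure channel with feedback [3], [4]. Wyner-Ziv updates with backward decoding were applied to two-user broadcast channels with feedback by Shayevitz and Wigger [5].

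The closest finite-SNR result is that of Vahid, Maddah-Ali and Avestimehr [6]. They approximate the two-user region to within $1.81$ bits per user, and the $K$-user symmetric capacity to within $2\log_2(K+2)$ bits. The symmetric capacity at SNR $P$ is at most $\log_2(1+P)/\eta_K$, so the latter gap guarantees a positive rate only when $1+P>(K+2)^{2\eta_K}$. He, Yang and Piantanida [7] give a joint source-channel scheme that also compresses overheard signals with receiver side information. We know of no bound on its gap to capacity that is uniform in $K$.

With perfect channel knowledge and fixed $M$, the sum capacity grows as $M\log\log K$. Sharif and Hassibi [8] attain this growth by random beamforming, which needs feedback about the *current* channel.

Our uplink uses the variant of the scheme in [1] in which earlier quantization words also serve as side information. General successive orders are studied in [9], [10]. Quantizing well above the noise level to limit accumulated losses is an idea from relay networks [11], [12]. Grouping time slots according to their past fading states appears in [13].

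### B. Main Results

The transmitter describes the *noiseless* overheard signals, so the exchange of backhaul for rate is exact. Each overhearing user then needs a short correction to recover the description from its noisy output. A correction is wanted by only one user, so it can be sent with that user's private data. This gives the following results.

1. For $M\ge K$, the capacity region is determined to within $\log_2e$ bits per user. The gap depends on neither $K$ nor the SNR, and it improves on [6] even for $K=2$.
2. For $M\ge K$, the outer bound at power $P/(18\eta_K)$ is achievable at power $P$. In particular,
$$\frac{K}{\eta_K}\log_2\Big(1+\frac{P}{18\eta_K}\Big)\le C_{\rm sum}\le\frac{K}{\eta_K}\log_2(1+P).$$
3. For fixed $M$ and $P$, $C_{\rm sum}=M\log_2\log_2K+O(1)$ as $K\to\infty$.

Without channel knowledge at the transmitter, the sum capacity is at most $\log_2(1+P)$ for all $M$ and $K$. To our knowledge, neither the nearly linear growth in the second result nor the growth in the third was previously known under stale knowledge. At fixed $P$, the two bounds in the second result differ by a factor of order $\log K$, which we do not remove.

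### C. Organization of the Paper

Section II gives the model. Section III develops the scheme, and Section IV proves its approximate optimality for $M\ge K$. Section V treats many users with a fixed number of antennas. Section VI gives a numerical example, and Section VII concludes.

## II. Channel Model

In slot $t$, user $k$ receives
$$Y_k[t]=\mathbf g_k[t]^\dagger\mathbf X[t]+Z_k[t],\qquad k=1,\dots,K. \tag{1}$$
The vectors $\mathbf g_k[t]\sim\mathcal{CN}(0,I_M)$ and the noises $Z_k[t]\sim\mathcal{CN}(0,1)$ are all independent. Let $G[t]$ collect the channel vectors of slot $t$.

The messages $W_1,\dots,W_K$ are independent and uniform. The input $\mathbf X[t]$ is a function of the messages and of $G[1],\dots,G[t-1]$, and it satisfies $\frac1n\sum_t\mathsf E\|\mathbf X[t]\|^2\le P$. As in [2], [6], user $k$ decodes $W_k$ from its own outputs and all the fading states. The capacity region is $\mathcal C(P)$ and the sum capacity is $C_{\rm sum}$.

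Logarithms are to base 2 unless written $\ln$, and $[k]=\{1,\dots,k\}$. Write $R_{(1)}\ge\cdots\ge R_{(K)}$ for the sorted entries of a rate vector, and define
$$\mathcal R(c)=\Big\{\mathbf R\in\mathbb R_+^K:\ \sum_{k=1}^K\frac{R_{(k)}}{k}\le c\Big\}. \tag{2}$$

We use Wyner-Ziv coding in its standard form [14, Ch. 11–12]. Let $(S,V)$ be an i.i.d. pair and let $U-S-V$ be a Markov chain. An encoder that observes the $S$-sequence selects a jointly typical $U$-word. A random bin index of rate above $I(S;U|V)$ lets a decoder that knows the $V$-sequence recover this word. Several independent bin indices can be attached to one word, and $V$ may include previously decoded words. Continuous alphabets are handled by the usual discretization.

Our schemes have finitely many stages, each with independent random codebooks. A message sent in one stage is independent of that stage's codebooks, fading and noise. The error probabilities can therefore be bounded separately and added. All lengths below are limiting values, which can be approached with arbitrarily small relative error as the block length grows.

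## III. Retrospective Uplink Processing

Assume $M\ge K$, and fix a quantization noise level $q\ge1$.

### A. A Virtual Uplink with Successive Decoding

Let $\Gamma_m$ be an $m\times m$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries. Define
$$r_m=\frac1m\,\mathsf E\log\det\Big(I+\frac{P}{mq}\Gamma_m\Gamma_m^\dagger\Big),\qquad r=\log\Big(1+\frac{P}{eq}\Big),\qquad \epsilon=\log\Big(1+\frac1q\Big).$$

**Lemma 1.** *Let $\mathcal S$ be a nonempty set of users, and let $m=K-|\mathcal S|+1$. An $L$-bit message can be transmitted in $N=L/(mr_m)$ slots so that the following holds. After these slots, the transmitter computes for each $k\notin\mathcal S$ an* item *of $L/m$ bits and a* correction *of $N\epsilon$ bits, such that with high probability:*

*(a) every user in $\mathcal S$ can decode the message from its output and the $m-1$ items;*

*(b) every user $k\notin\mathcal S$ can compute its item from its output and its correction.*

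*Moreover, $r_m\ge r$.*

*Proof.* Send the message over $m$ antennas, using a random codebook drawn from $\mathcal{CN}(0,\frac PmI_m)$. Label the users outside $\mathcal S$ as $1,\dots,m-1$. Once the fading is known, the transmitter computes $S_k=\mathbf g_k^\dagger\mathbf X$ for each of them. It quantizes $S_k$ with the test channel
$$U_k=S_k+E_k,\qquad E_k\sim\mathcal{CN}(0,q).$$

A user in $\mathcal S$ adds independent noise to its own output to raise the noise variance to $q$. Call the result $U_0$. Given $\mathbf X$, the $m$ observations $U_0,\dots,U_{m-1}$, each taken with its channel vector, are i.i.d. Their joint law is the same for every user in $\mathcal S$.

Suppose that this user decodes $U_1,U_2,\dots$ in order. For $l\ge1$, the Wyner-Ziv rate of step $l$ is
$$\rho_l=h(U_l\,|\,U_0,\dots,U_{l-1},G)-\log(\pi eq).$$
Define $\rho_0$ by the same formula. By exchangeability, and because conditioning reduces entropy, $\rho_0\ge\rho_1\ge\cdots\ge\rho_{m-1}$. By the chain rule,
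$$\sum_{l=0}^{m-1}\rho_l=I(\mathbf X;U_0,\dots,U_{m-1}\,|\,G)=mr_m. \tag{3}$$
For $m\ge2$, the average of $\rho_1,\dots,\rho_{m-1}$ is therefore at most $r_m$.

Divide the $N$ slots into $m-1$ equal segments. Quantize each segment separately, and use a different cyclic shift of the decoding order in each. The item for $k$ consists of the bin indices of $U_k$ in all segments. It has at most $Nr_m=L/m$ bits, and we pad it to this length. From the items, each user in $\mathcal S$ recovers all the quantization words. By (3), it can then decode a message of $Nmr_m=L$ bits. If $m=1$, there are no items and the user decodes from $U_0$. This proves (a).

The correction for $k$ is a second set of bin indices for $U_k$, designed for the side information $(Y_k,G)$. The required rate is
$$I(S_k;U_k|Y_k,G)=h(U_k|Y_k,G)-h(E_k)\le h(E_k-Z_k)-h(E_k)=\epsilon .$$
Having recovered its quantization words, user $k$ computes its item. This proves (b).

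Finally, $\det(\Gamma_m\Gamma_m^\dagger)$ is a product of independent gamma variables of shapes $1,\dots,m$. With $\gamma$ denoting Euler's constant,
$$\frac1m\mathsf E\ln\det(\Gamma_m\Gamma_m^\dagger)=\eta_m-1-\gamma\ge\ln m-1 .$$
For $A\succeq0$, Minkowski's inequality gives $\det(I+A)^{1/m}\ge1+\det(A)^{1/m}$. Applying Jensen's inequality to the increasing convex function $u\mapsto\log(1+e^u)$ now yields $r_m\ge r$. ∎

The items of Lemma 1 carry no overhead: each is a fraction $1/m$ of the message. The receiver noise enters only through the corrections, whose rate $\epsilon$ is small when $q$ is large.

### B. A Cascade of Virtual Uplinks

We now arrange these uplinks in the phases of [2].

**Theorem 1.** *For $M\ge K$ and any $q\ge1$, all users can simultaneously achieve the rate $\phi_K(P,q)/\eta_K$ whenever it is positive, where*
$$\phi_K(P,q)=\log\Big(1+\frac{P}{eq}\Big)-(\eta_K-1)\log\Big(1+\frac1q\Big). \tag{4}$$

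*Proof.* Communication takes place in rounds, each with $K$ phases. In phase $j$, every set $\mathcal S$ of $j$ users has a message of $L_j$ bits. These messages are sent one after another by Lemma 1, with $m_j=K-j+1$. The messages of phase 1 are private payloads of $L_1$ bits per user.

*Encoding.* For $j<K$, let $b(\mathcal S,k)$ be the item produced in phase $j$ for the set $\mathcal S$ and the user $k\notin\mathcal S$. A set $\mathcal T$ of $j+1$ users is associated with the $j+1$ items $b(\mathcal T\setminus\{k\},k)$, $k\in\mathcal T$. List them in a fixed order. The message for $\mathcal T$ in phase $j+1$ consists of the $j$ bitwise sums of consecutive items. Any one item, together with these sums, determines the others. Thus $L_{j+1}=jL_j/m_j$, and by induction
$$\binom Kj\frac{L_j}{m_j}=\frac{L_1}{j}. \tag{5}$$
Phase $j$ therefore lasts $L_1/(jr_{m_j})\le L_1/(jr)$ slots, and a round lasts at most $L_1\eta_K/r$ slots.

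*Decoding within a round.* Suppose that user $i$ knows all its corrections for the round. By Lemma 1(b), it knows $b(\mathcal S,i)$ for every $\mathcal S\not\ni i$. It decodes the message of phase $K$ directly, since $m_K=1$.

Assume that it has decoded the messages of all $(j+1)$-sets that contain it. Take a $j$-set $\mathcal S\ni i$ and a user $k\notin\mathcal S$, and let $\mathcal T=\mathcal S\cup\{k\}$. From the message for $\mathcal T$ and its own item $b(\mathcal T\setminus\{i\},i)$, user $i$ obtains $b(\mathcal S,k)$. It thus has all the items of $\mathcal S$, and it decodes the message for $\mathcal S$ by Lemma 1(a). Descending to $j=1$, it decodes its payload.

*Delivering the corrections.* A given user lies outside a fraction $1-j/K$ of the $j$-sets. The total length of its corrections in one round is therefore at most
$$Q=\sum_{j=1}^K\frac{L_1}{jr}\Big(1-\frac jK\Big)\epsilon=\frac{L_1(\eta_K-1)\epsilon}{r}. \tag{6}$$
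If $\phi_K>0$, then $Q<L_1$. Each user's payload consists of its corrections from the previous round and $L_1-Q$ new message bits.

After $B$ rounds, the last corrections are sent by time division, in a number of slots that does not depend on $B$. The users decode the rounds backward. The payload of each round supplies the corrections for the preceding one. As $B\to\infty$, the rate per user is at least
$$\frac{L_1-Q}{L_1\eta_K/r}=\frac{r-(\eta_K-1)\epsilon}{\eta_K}.$$
This is the claimed rate. ∎

The two terms of (4) show the tradeoff. Raising $q$ costs at most $\log q$ bits in the first term, while the second term is of order $\eta_K/q$. Although there are $K$ phases, a quantization noise level of order $\log K$ is enough to keep the second term bounded.

## IV. Approximate Optimality with at Least as Many Antennas as Users

The following outer bound is obtained by the method of [2], [6]. We include its proof for completeness.

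**Lemma 2.** *For every $M$, $\mathcal C(P)\subseteq\mathcal R(\log(1+P))$. This remains true if the past channel outputs are also fed back.*

*Proof.* Label the users so that $R_1\ge\cdots\ge R_K$, and let
$$a_k=h(Y_{[k]}^n\,|\,W_{[k-1]},G^n),\qquad b_k=h(Y_{[k]}^n\,|\,W_{[k]},G^n).$$
Fano's inequality gives $nR_k\le a_k-b_k+o(n)$.

Fix $k<K$, and let $\Omega_t=(W_{[k]},Y_{[k]}^{t-1},G^{t-1})$. The pairs $(\mathbf g_i[t],Z_i[t])$ are i.i.d. and independent of $(\Omega_t,\mathbf X[t])$. Hence $h(Y_{\mathcal A}[t]\,|\,\Omega_t,G[t])$ depends on the set $\mathcal A$ only through its size. By submodularity, it is a concave function of that size, and it vanishes at zero. Dropping the past of user $k+1$ from the conditioning gives
$$\frac{a_{k+1}}{k+1}\le\sum_t\frac{h(Y_{[k+1]}[t]\,|\,\Omega_t,G[t])}{k+1}\le\sum_t\frac{h(Y_{[k]}[t]\,|\,\Omega_t,G[t])}{k}=\frac{b_k}{k}.$$
Consequently,
$$n\sum_k\frac{R_k}{k}\le a_1-\frac{b_K}{K}+o(n).$$

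Since $\mathbf X[t]$ is independent of $\mathbf g_1[t]$, we have $\mathsf E|Y_1[t]|^2=1+\mathsf E\|\mathbf X[t]\|^2$. Thus $a_1\le n\log(\pi e(1+P))$. Also $b_K=nK\log(\pi e)$. Substituting these values proves the lemma. ∎

To pass from equal rates to the whole region, take $\mathbf R\in\mathcal R(c)$ with $c>0$. Let $\mathcal A_s$ be the set of the $s$ users with the largest rates, and set $R_{(K+1)}=0$. Then
$$\mathbf R=\sum_{s=1}^K\tau_s\,\frac{c}{\eta_s}\,\mathbf 1_{\mathcal A_s},\qquad \tau_s=\frac{\eta_s\,(R_{(s)}-R_{(s+1)})}{c}\ge0. \tag{7}$$
Summation by parts gives $\sum_s\tau_s=\frac1c\sum_kR_{(k)}/k\le1$. We can therefore apply Theorem 1 to the users in $\mathcal A_s$ for a fraction $\tau_s$ of the time.

**Theorem 2.** *Let $M\ge K$. If $\mathbf R\in\mathcal R(\log(1+P))$, then the vector with entries $\max\{R_k-\log e,0\}$ is achievable. Thus the capacity region is achieved to within $\log e<1.45$ bits per user.*

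*Proof.* Let $c=\log(1+P)$ and $q=1$. For every $s$,
$$\frac{\phi_s(P,1)}{\eta_s}\ge\frac{c-\log e-(\eta_s-1)}{\eta_s}\ge\frac{c}{\eta_s}-\log e .$$
Under the time sharing (7), each user loses at most $\sum_s\tau_s\log e\le\log e$ bits. ∎

An additive gap says little at fixed SNR and large $K$, because the rate per user then tends to zero. Coarser quantization gives a bound that stays informative in this regime.

**Theorem 3.** *For $M\ge K$ and all $P>0$,*
$$\mathcal R\Big(\log\Big(1+\frac{P}{18\eta_K}\Big)\Big)\subseteq\mathcal C(P)\subseteq\mathcal R\big(\log(1+P)\big). \tag{8}$$

*Proof.* The second inclusion is Lemma 2. For the first, choose $q=\eta_K$, and put $x=P/(e\eta_K)$ and $x_0=e^2-1$. For $s\le K$, we have $(\eta_s-1)\ln(1+1/\eta_K)\le1$. Hence
$$\phi_s(P,\eta_K)\ge\log\frac{1+x}{e}. \tag{9}$$

If $x\ge x_0$, then $(1+x)/e\ge1+x/x_0$. Indeed, this holds at $x=x_0$, and the left side has the larger slope.

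If $x<x_0$, transmit for a fraction $\lambda=x/x_0$ of the time at power $P/\lambda$. During this time the right side of (9) equals $\log e$. Its time average is $\lambda\log e\ge\log(1+\lambda)$.

In both cases, any $s$ users can simultaneously achieve the rate $\log(1+x/x_0)/\eta_s$ at average power $P$. Since $e(e^2-1)<18$, the first inclusion follows from (7). ∎

**Corollary 1.** *For $M\ge K$,*
$$\frac{K}{\eta_K}\log\Big(1+\frac{P}{18\eta_K}\Big)\le C_{\rm sum}\le\frac{K}{\eta_K}\log(1+P). \tag{10}$$

*Proof.* The lower bound is the equal-rate point of the inner region in (8). For the upper bound, Chebyshev's sum inequality gives $\sum_kR_{(k)}/k\ge(\eta_K/K)\sum_kR_k$. ∎

Three consequences follow as $K\to\infty$.

- At any fixed $P>0$, the sum capacity is $\Omega(K/\log^2K)$ and $O(K/\log K)$.
- The gap in the symmetric rate is at most $\log(18\eta_K)/\eta_K$. This tends to zero uniformly in $P$.
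- If $\log P/\log\log K\to\infty$, then $C_{\rm sum}=(1+o(1))\,K\log P/\ln K$.

## V. Sum Capacity with Many Users

Now fix $M$ and $P$, and let $K$ grow. Constants in this section may depend on $M$ and $P$.

In each slot, a few users receive one antenna unusually well. The transmitter does not know in time who they are, so it cannot schedule them as in [8]. It can instead use them afterward as base-stations for the other users.

**Theorem 4.** *For fixed $M\ge1$ and $P>0$,*
$$C_{\rm sum}=M\log\log K+O(1).$$
*This is achieved with equal rates for all users. The upper bound holds even if the transmitter knows all fading states in advance.*

Suppose that the antennas send independent $\mathcal{CN}(0,P/M)$ symbols. Call a user *good* for a symbol $x$ if, in that slot, its squared gain from the antenna sending $x$ is at least $\frac12\ln K$ and its other squared gains are at most 1. Users are good independently, each with probability $K^{-1/2}(1-1/e)^{M-1}$. For large $K$, a user is good for at most one symbol in a slot.

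By scaling its output and adding noise, a good user obtains $x$ plus independent Gaussian noise of variance $\nu=2(1+P)/\ln K$. Define
$$\rho=\log\Big(1+\frac{P}{M\nu}\Big)=\log\log K+O(1),\qquad J=\lceil\rho^2\rceil .$$

**Lemma 3.** *Let $K$ be large and let $j\in\{1,J\}$. Suppose that every $j$-set of users has a message, all of equal length and totalling $L$ bits. These messages can be delivered in $(1+O(1/K))\,L/(M\rho)$ slots, provided that the following are delivered afterward:*

*(i) a string of $L/J$ bits to all users;*

*(ii) one message to each $(jJ)$-set of users, all of equal length and totalling $L/\rho$ bits.*

*Proof.* Give each $j$-set $\mathcal S$ an equal share of the slots. In these slots, send its message on all antennas with an i.i.d. Gaussian codebook.

Call a symbol *usable* if at least $j(J-1)$ users outside $\mathcal S$ are good for it. The expected number of such users is of order $\sqrt K$, while $j(J-1)=O((\log\log K)^4)$. By the Chernoff bound, a symbol is usable with probability at least $1-1/K$. We choose the number of slots so that there are $L/\rho$ usable symbols in total. This takes $(1+O(1/K))L/(M\rho)$ slots.

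A *team* is an unordered collection of $J$ disjoint $j$-sets. For each usable symbol, choose uniformly at random $J-1$ disjoint $j$-sets of good users outside $\mathcal S$. Together with $\mathcal S$ they form a team. Append the symbol to a list indexed by $\mathcal S$ and that team.

These choices depend only on the fading and on shared randomness, which can be fixed with the codebooks. All users therefore know the lists. By symmetry and the law of large numbers, all lists have the same length up to $o(L)$ as $L\to\infty$. We discard the excess.

Quantize each list with the test channel $U=x+E$, where $E\sim\mathcal{CN}(0,\nu)$. The index of the quantization word takes $\rho$ bits per symbol.

Every user of the team outside $\mathcal S$ is good for all the symbols in this list. These symbols lie in distinct slots, so such a user observes them in independent noise of variance $\nu$. As in Lemma 1(b), a correction of one bit per symbol lets it recover the quantization word. The same correction serves all these users.

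For each team, place the bitwise sum of its $J$ indices in the string (i). The indices total $L$ bits, so this string has $L/J$ bits. Place the team's $J$ corrections in the message (ii) for the union of the team. These messages total $L/\rho$ bits, and by symmetry they have equal lengths.

Consider a user in $\mathcal S$ and a team containing $\mathcal S$. The user recovers the indices of the other $J-1$ lists of the team by Wyner-Ziv decoding. It cancels them from the sum and obtains the index of the list of $\mathcal S$. Doing this for every team gives it the quantized versions of all usable symbols of its codeword. Since $I(x;U)=\rho$, it can decode a message of $\rho$ bits per usable symbol, as required. ∎

*Proof of Theorem 4.* Apply Lemma 3 with $j=1$ to private messages totalling $L$ bits. This leaves a common string of $L/J$ bits, and messages for the $J$-sets totalling $L/\rho$ bits. Apply the lemma to the latter with $j=J$. This leaves a further common string of $L/(\rho J)$ bits, and corrections totalling $L/\rho^2$ bits.

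At most $3L/\rho^2$ bits now remain. Send them to all users from one antenna, at the constant rate $C_0=\mathsf E\log(1+P|g|^2)>0$, where $g\sim\mathcal{CN}(0,1)$. The users decode the three stages in reverse order. The total number of slots is at most
$$\big(1+O(1/K)\big)\frac{L}{M\rho}\Big(1+\frac1\rho\Big)+\frac{3L}{\rho^2C_0}=\frac{L}{M\rho}\big(1+O(1/\rho)\big).$$
The sum rate is therefore at least $M\rho-O(1)=M\log\log K-O(1)$.

For the converse, reveal all fading states to the transmitter in advance. We apply the sum-capacity theorem for the Gaussian vector broadcast channel [15], [16], with the fading states as parallel channels. It states that the sum capacity is the supremum of
$$\mathsf E\log\det\Big(I+\sum_kp_k\,\mathbf g_k\mathbf g_k^\dagger\Big)$$
over powers $p_k(G)\ge0$ with $\mathsf E\sum_kp_k\le P$.

Let $p=\sum_kp_k$ and $\Lambda=\max_k\|\mathbf g_k\|^2$. The determinant is at most $(1+p\Lambda)^M\le(1+p)^M(1+\Lambda)^M$. Since $\mathsf Ee^{\Lambda/2}\le K2^M$, we have $\mathsf E\Lambda\le2\ln K+2M\ln2$. Jensen's inequality now gives
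$$C_{\rm sum}\le M\log(1+P)+M\log(1+2\ln K+2M\ln2)=M\log\log K+O(1).$$
This completes the proof. ∎

## VI. Numerical Example

Table I evaluates the sum rate $K\phi_K(P,q)/\eta_K$ of Theorem 1 at $P=20$ dB with $M=K$. Without channel knowledge at the transmitter, the sum capacity at this SNR is at most $6.66$ bits per slot.

**Table I.** Sum rates in bits per slot at 20 dB.

| $K$ | Theorem 1, $q=1$ | Theorem 1, $q=\eta_K-1$ | Upper bound in (10) |
|---|---|---|---|
| 16 | 13.5 | 13.4 | 31.5 |
| 256 | 4.8 | 71.6 | 278 |
| 4096 | none guaranteed | 526 | 3066 |

Quantizing at the noise level is adequate for a small number of users. For larger $K$, its corrections use up the payload, whereas coarse quantization lets the sum rate keep growing. These are information-theoretic rates. Both schemes in this paper need block lengths that grow very quickly with $K$, and both assume that the receivers know all fading states.

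## VII. Conclusion

Viewing overhearing users as the base-stations of an uplink separates the cost of describing a signal from the cost of receiver noise. Successive Wyner-Ziv decoding makes the first cost exactly proportional to the message, and the second can be paid separately at a low rate. For $M\ge K$, this determines the capacity region under stale channel knowledge to within $1.45$ bits per user, and also to within a power factor $O(\log K)$. With a fixed number of antennas and many users, stale knowledge achieves the sum capacity of perfect knowledge up to an additive constant.

It remains open whether the power factor $O(\log K)$ in (8) is necessary. Users with unequal average SNRs, and the exact degrees of freedom for $M<K$, are also not treated here.
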